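\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem*{cord}{Corollary D}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The classification of linear completely transitive codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

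\begin{abstract}
We determine, over every finite field, the linear completely transitive codes whose minimum distance and covering radius are both at least $3$. We do this for the definition of Sol\'e and for the wider definition of Giudici and Praeger. Smaller covering radius is accounted for by the Hamming codes and the known affine groups of rank $3$.

In particular, the binary examples with minimum distance $4$ and covering radius $3$ are the even weight subcodes of Hamming codes and the codes which Gill, Gillespie and Semeraro obtained from Conway groupoids. We also disprove a conjecture of Borges, Rif\`a and Zinoviev and replace it with an exact criterion.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a code in the Hamming graph $H(n,q)$, with minimum distance $d$ and covering radius $\rho$, and let $C_i$ be the set of words at distance $i$ from $C$. Following Giudici and Praeger \cite{GP}, we call $C$ \emph{completely transitive} if its stabilizer in $\Sym(q)\wr\Sym(n)$ is transitive on every $C_i$. A linear code is \emph{coset-completely transitive} if its group of semilinear monomial automorphisms is transitive on the cosets of each weight. The second notion, which is the stronger, goes back to Sol\'e \cite{Sole}. For binary linear codes the two agree.

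{\bf Known examples}: Many families have been constructed, notably by Borges, Rif\`a and Zinoviev; see the surveys \cite{BRZs,HP}. Gill, Gillespie and Semeraro \cite{GGS} found one with $d=4$ and $\rho=3$ while studying Conway groupoids, and they record the enumeration of completely transitive codes as an open problem.

{\bf Known restrictions}: Classification results have concentrated on $d\geq 5$, where the group is $2$-homogeneous on coordinates \cite{BRZn,BH,HP}. Most infinite families, however, have $d=3$ or $4$.

Here we solve the enumeration problem for linear error-correcting codes.

\subsection{The main theorems}

Let $F$ be a field of order $q$ and characteristic $p$, and let $C\leq F^n$ have $d\geq 3$. Put $V:=F^n/C$, and let $S$ be the image in $V$ of the set of words of weight $1$. Thus $S$ consists of the non-zero multiples of the columns of a parity check matrix. Up to semilinear isomorphism, the pair $(V,S)$ determines $C$ up to equivalence.

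We write $X^\#:=X\setminus\{0\}$. A quadratic form is \emph{non-degenerate} if its polar form is. A proper additive subgroup $B$ of a finite field $E$ is \emph{transitive} if its stabilizer in $\GaL_1(E)$ is transitive on $(E/B)^\#$; examples are $0$ and the kernel of the trace onto a subfield. If $D$ is an even binary code of length $n$, then $P(n,D)$ is the pair in which $V$ is the even weight code modulo $D$, and $S$ is the image of the set of words of weight $2$.

\begin{thma}
Let $C\neq 0$ be a linear code over $F$ with $d\geq 3$ and $\rho\geq 3$. Then $C$ is completely transitive if and only if, up to equivalence, it occurs below. Throughout, $E$ is a finite extension of $F$.
\begin{enumerate}
\item $V=V_1\oplus\dots\oplus V_\rho$, where the $V_i$ have equal dimension at least $2$, and $S=\bigcup V_i^\#$.
\item $V$ is the space of $a\times b$ matrices over $E$ $(a,b\geq3)$, of alternating $a\times a$ matrices over $E$ $(a\geq 6)$, or of Hermitian $a\times a$ matrices over the quadratic extension of $E$ $(a\geq3)$, and $S$ is the set of matrices of least positive rank; or $V$ is the $27$-dimensional module for $E_6(E)$, and $S$ is the orbit of a highest weight vector.
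\item $V=K^b$ and $S=K^\#\cdot(K_0^b)^\#$, where $K/K_0$ is an extension of finite fields of degree $a$, and $a,b\geq 3$. Here either $F=K$, or $a=3$ and $F\subseteq K$.
\item $p=2$, $V=M\oplus E/B$ and $S=\{(x,\kappa(x)+B)\mid x\in M^\#\}$. Here $\kappa$ is a non-degenerate quadratic form on an $E$-space $M$ with $|M|\geq16$, $B$ is a transitive $F$-subspace of $E$, and $c\in F$ acts by $(x,y)\mapsto(cx,c^2y)$.
\item $q=2$ and $S=\{(1,x,\kappa(x)+B)\mid x\in M\}$, with $M,\kappa,B$ as in \textup{(4)}.
\item $q=2$ and $S=\{(1,x,\Tr_{\F_{64}/\F_8}(\gamma x^3))\mid x\in\F_{64}\}$, with $\gamma$ primitive in $\F_{64}$.
\item $q=2$ and $S=\{(x,\kappa(x)+1)\mid x\neq0\}$, where $\kappa$ is a non-degenerate quadratic form on $\F_2^{2m}$ and $m\geq2$.
\item $q=2$ and $S=\{(1,x)\mid \kappa(x)=0\}$, with $\kappa$ as in \textup{(7)}.
\item $q=2$ and $C$ is the even weight subcode of a Hamming code with $n\geq 7$, or a repetition code with $n\geq6$.
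\item $q=2$ and $(V,S)=P(m,D)$, where $D=0$ and $m\geq6$; or $D=\langle\mathbf 1\rangle$ and $m\geq12$ is even; or $m\in\{22,23\}$ and $D$ is the even weight subcode of the punctured or the perfect Golay code.
\item $q=2$ and $C$ is one of the nine codes derived from the Golay code in \cite[Table 2]{BH}. Their parameters are $[24,12,8]$, $[23,12,7]$, $[23,11,8]$, $[22,12,6]$, $[22,11,6]$, $[22,11,7]$, $[21,12,5]$, $[21,11,5]$ and $[21,10,5]$.
\item $q=3$ and $C$ is the $[12,6,6]$ Golay code, or the $[11,5,6]$ or $[10,5,5]$ code obtained by shortening a Golay code.
\end{enumerate}
\end{thma}

There are a few overlaps between the families. The codes in (3) with $F=K$ are the lifted Hamming codes of \cite{RZ}. They are the only ones which separate the two definitions.

\begin{thmb}
A code in Theorem A fails to be coset-completely transitive if and only if it is as in \textup{(3)} with $a\geq4$ and $(|K_0|,a)\neq(2,5)$.
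\end{thmb}

Family (8) is the one constructed in \cite[Theorem C(a)]{GGS}, there for $m\geq3$. We obtain a converse to that theorem.

\begin{corc}
The binary linear completely transitive codes with $d=4$ and $\rho=3$ are the even weight subcodes of Hamming codes of length at least $7$, and the codes in \textup{(8)} of length at least $10$. Those with $d=4$ and $\rho\geq4$ are the codes in \textup{(5)} and \textup{(6)}.
\end{corc}

The nested codes $C^{(i)}$ of \cite{BRZ} are the binary codes with
\[S=\{(x,x^{2^u+1}+B)\mid x\in\F_{2^{2u}}^\#\},\]
where $B$ has codimension $i$ in $\F_{2^u}$. It was conjectured in \cite[Conjecture 3.6]{BRZ} that $C^{(i)}$ is completely transitive precisely when $i\in\{0,1,u\}$ or $2^i\leq u+1$.

\begin{cord}
For $u\geq2$ and $i\geq1$, the code $C^{(i)}$ is completely transitive if and only if $B$ is transitive. In particular, both implications in the conjecture fail.
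\end{cord}

Smaller covering radius needs no new classification. If $\rho=1$ then $C$ is a Hamming code. If $\rho=2$ and $n>3$, then Lemmas \ref{l:add} and \ref{l:smith} show that $S$ is the complement of a subspace or an orbit of one of the groups in Theorem \ref{t:lieb}.

\subsection{Distance-transitive graphs}

The Cayley graph of $(V,S)$ is the coset graph of $C$, and for the codes above it is distance-transitive. We rely on the classification of primitive affine distance-transitive graphs, completed by Liebeck \cite{L} in diameter $2$ and by van Bon \cite{vB} in larger diameter. Our results therefore depend on the Classification of Finite Simple Groups.

Imprimitive distance-transitive graphs with a known primitive core are treated in \cite{GLP,ILPP,AH,A1,A2}, and we claim no new graphs. But a list of graphs does not say which of them are coset graphs, of which codes, or over which fields, nor whether enough of their automorphisms come from the code. We therefore treat the imprimitive case directly, without using those five papers. Two ideas are borrowed from the theory of graphs: lifting short cycles to an antipodal cover, as in van Bon and Brouwer \cite{vBB}, and viewing a neighbourhood in a bipartite graph as a clique of the halved graph, as in Hemmeter \cite{Hem}.

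\subsection{Structure of the paper}

Section \ref{s:back} turns the problem into one about linear groups over $\F_p$ and states the results that we quote. Section \ref{s:ex} verifies the examples. Sections \ref{s:irr}, \ref{s:anti} and \ref{s:bip} solve the problem over $\F_p$. Section \ref{s:field} recovers the field $F$ and completes the proofs.

\section{Background}\label{s:back}

\subsection{From codes to linear groups}

The \emph{weight} of $v\in V$ is the least number of elements of $S$ with sum $v$, and $S_i$ is the set of vectors of weight $i$. Let $G(C)$ be the group of additive automorphisms of $V$ which permute the $1$-dimensional $F$-subspaces contained in $S\cup\{0\}$.

\begin{Lem}\label{l:add}
Suppose that $C\neq0$, $d\geq3$ and $n>3$. Then $C$ is completely transitive if and only if $G(C)$ is transitive on every $S_i$.
\end{Lem}

\begin{proof}
The group $G(C)$ is the group induced on $V$ by the additive automorphisms of $H(n,q)$ which preserve $C$. So it is enough to show that, when $C$ is completely transitive, the stabilizer $X$ of $0$ in $\Aut(C)$ acts additively. We may assume that $q>2$. Since $d\geq3$, the group $X$ is transitive on coordinates.

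Call a set of coordinates a \emph{circuit} if it is minimal among those onto which the projection of $C$ is not surjective. Then $X$ permutes the circuits, and none has size $1$.

Suppose that some circuit has size at least $3$. Then every coordinate lies in such a circuit $I$. The projections of $C$ onto $I$ and onto its image under $g\in X$ are hyperplanes, and we may scale coordinates so that each has equation $\sum x_i=0$. The permutations $g_i$ of $F$ induced by $g$ fix $0$, and $\sum_{i\in I} g_i(x_i)=0$ whenever $\sum_{i\in I} x_i=0$. For distinct $i,j,l\in I$ we obtain
\[g_i(x+y)=-g_j(-x)-g_l(-y)=g_i(x)+g_i(y).\]

Otherwise $C$ is a direct sum of repetition codes of some length $m\geq3$. If $m\geq4$, then the words $(1,1,0,\dots,0)$ and $(1,c,0,\dots,0)$, where $c\neq0,1$, lie in $C_2$ and have different multisets of distances to $C$. If $m=3$ then, as $n>3$, some words of $C_2$ have three nearest codewords and others have one. Both conclusions contradict complete transitivity.
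\end{proof}

A \emph{triple} $(V,S,G)$ of \emph{radius} $\rho$ consists of an $\F_p$-space $V$, a spanning set $S\subseteq V^\#$, and a group $G\leq\GL(V)$ which contains the scalars and has orbits $S_0,S_1=S,\dots,S_\rho$. We put $k:=|S|$ and write $a_i,b_i,c_i$ for the intersection numbers of the Cayley graph. A triple is \emph{listed} if $(V,S)$ occurs in Theorem A with $F=\F_p$, where we now allow $\dim V_i=1$ in (1). Most of our work goes into the following statement.

\begin{Thm}\label{t:prime}
Every triple of radius at least $3$ is listed.
\end{Thm}

\subsection{Invariant subspaces and eigenvalues}

A triple is \emph{antipodal} if $\rho\geq2$ and $A:=S_\rho\cup\{0\}$ is a subspace. It is \emph{bipartite} if $p=2$ and $S$ misses a hyperplane $V^+$; we then put $V^-:=V\setminus V^+$. The next lemma is a form of Smith's theorem \cite[Theorem 4.2.1]{BCN}.

\begin{Lem}\label{l:smith}
Let $W$ be a $G$-invariant subspace with $0<W<V$. Then the triple is antipodal and $W=A$, or it is bipartite and $W=V^+$.
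\end{Lem}

\begin{proof}
Let $j\geq2$ be the least weight in $W^\#$. If $j=\rho$ we are done, so take $s_0+\dots+s_j\in S_{j+1}$ with $s_i\in S$. Omitting the first or the last term gives an element of $W$. Hence $s_0-s_j\in W^\#$, and $j=2$.

Suppose that $s_0=a+b$ with $a,b\in S$. Then $b+s_1+s_2$ has weight at least $2$ and is not in $W$, so it has weight $3$. Thus $b+s_1$ and $s_0+s_1$ both lie in $S_2\subseteq W$, which gives $a\in W$, a contradiction. It follows that $p=2$ and $S+S\subseteq W$.
\end{proof}

A \emph{relation of length $j$} is a sequence of $j$ elements of $S$ with sum zero.

\begin{Lem}\label{l:fold}
Let the triple be antipodal with $\rho\geq3$. Put $M:=V/A$ and $r:=|A|$, and let $T$ be the image of $S$ in $M$.
\begin{itemize}
\item[(a)] The map $S\to T$ is bijective, $G$ is faithful on $M$, and each relation in $T$ of length less than $\rho$ lifts to a relation in $S$.
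\item[(b)] $(M,T,G)$ is a triple of radius $\lfloor\rho/2\rfloor$, and the preimage of $T_i$ is $S_i\cup S_{\rho-i}$.
\item[(c)] For $s\in S$, the stabilizer $G_s$ is transitive on $A^\#$. Moreover $r\leq k$.
\end{itemize}
\end{Lem}

\begin{proof}
Part (a) holds because $A^\#=S_\rho$ and $S$ spans $V$. An element of $A^\#$ is the sum of elements of $S_i$ and $S_{\rho-i}$. These two orbits therefore have the same image, which has weight $\min(i,\rho-i)$. This gives (b).

The set $s+A^\#$ lies in the orbit $S_{\rho-1}$, and the stabilizer of $s+A$ fixes $s$. So $G_s$ is transitive on $A^\#$. Finally, a vertex $x$ of weight $\lfloor\rho/2\rfloor$ is within distance $\lceil\rho/2\rceil$ of each element of $A$. Geodesics from $x$ to distinct elements of $A$ must then start with distinct edges, so $r\leq k$.
\end{proof}

For a complex character $\chi$ of $V$, put $\theta(\chi):=\sum_{s\in S}\chi(s)$. This is an integer congruent to $k$ modulo $p$, and
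\begin{equation}\label{e:sq}
\theta(\chi)^2=k+a_1\theta(\chi)+c_2\sum_{x\in S_2}\chi(x).
\end{equation}

\subsection{Classification results}

We use freely the fact that a finite linear group is transitive on non-zero vectors if and only if it is transitive on non-zero functionals. A \emph{cone} over a field $E$ is a set of non-zero vectors closed under $E^\#$, and its \emph{points} are the $1$-spaces which it meets.

\begin{Thm}[Hering; see {\cite[Appendix 1]{L}}]\label{t:her}
Let $M$ be an $\F_2$-space, and let $H\leq\GL(M)$ be transitive on $M^\#$. Then $H\leq\GaL_1(|M|)$, or $H$ has a quasisimple normal subgroup $L$ which is transitive on $M^\#$. In the latter case $L$ is $\SL_a(E)$ $(a\geq3)$, $\Sp_{2a}(E)'$ $(a\geq1)$ or $G_2(E)'$, with $M=E^a$, $E^{2a}$ or $E^6$ respectively, or $L=A_7$ and $|M|=16$.
\end{Thm}

\begin{Thm}[Liebeck \cite{L}; see also {\cite[Chapter 11]{BVM}}]\label{t:lieb}
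Let $G\leq\GL(M)$ be irreducible, with two orbits on $M^\#$. Then one of the following holds.
\begin{itemize}
\item[(R1)] $G\leq\GaL_1(|M|)$.
\item[(R2)] $|M|=N^2$, and one orbit is a cone in Table \ref{tab:1}, over a field $E$ of order $t$. In the last two rows, if $t\geq4$ is even, then $G$ has a normal subgroup $\Omega^-_{2m}(t)$, $\SU_m(t)$ with $m$ odd, or $\Sz(t)$.
\item[(R3)] $p$ is odd, and $G$ has a normal subgroup $L\neq1$ all of whose non-trivial normal subgroups contain $-1$. No faithful $\F_pL$-module is smaller than $M$.
\item[(R4)] The orbits are as in Table \ref{tab:2}.
\end{itemize}
\end{Thm}

\begin{table}[ht]
\[\begin{array}{llll}
\text{cone}&N&a&\varepsilon\\\hline
M_1^\#\cup M_2^\#,\text{ where }M=M_1\oplus M_2&|M_i|\geq3&2&1\\
2\times m\text{ matrices of rank }1,\ m\geq3&t^m&t+1&1\\
\text{hyperbolic quadric in }E^{2m},\ m\geq2&t^m&t^{m-1}+1&1\\
\text{alternating }5\times5\text{ matrices of rank }2&t^5&t^2+1&1\\
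\text{pure spinors in }E^{16}&t^8&t^3+1&1\\
\text{elliptic quadric in }E^{2m},\ m\geq2&t^m&t^{m-1}-1&-1\\
\text{Suzuki ovoid in }E^4,\ t\geq8&t^2&t-1&-1
\end{array}\]
\caption{The cones in (R2)}\label{tab:1}
\end{table}

\begin{table}[ht]
\[\begin{array}{lllll}
|M|&\text{group}&\text{first orbit}&(k,\lambda,\mu,\tau)&\text{second orbit}\\\hline
2^6&3.A_6&\text{hyperoval in }\F_4^3&(18,2,6,6)&(45,32,30,3)\\
2^8&A_{10}&P(10,\langle\mathbf1\rangle)&(45,16,6,3)&(210,170,182,14)\\
2^8&L_2(17)&&(102,38,42,10)&(153,92,90,7)\\
2^{11}&M_{24}&P(24,\text{Golay})&(276,44,36,12)&(1771,1530,1540,21)\\
2^{11}&M_{24}&&(759,310,264,9)&(1288,792,840,56)\\
2^{12}&J_2&&(1575,614,600,25)&(2520,1544,1560,40)\\
3^5&M_{11}&\text{perfect Golay code}&(22,1,2,5)&(220,199,200,5)\\
3^5&M_{11}&&(110,37,60,25)&(132,81,60,3)
\end{array}\]
\caption{The orbits in (R4)}\label{tab:2}
\end{table}

Here $k,\lambda,\mu$ are the parameters of the strongly regular graph of an orbit, and $-\tau$ is its least eigenvalue. In Table \ref{tab:1},
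\begin{equation}\label{e:latin}
k=a(N-\varepsilon),\qquad\lambda=\varepsilon N+a^2-3\varepsilon a,\qquad\mu=a(a-\varepsilon),
\end{equation}
and $\tau=a$ or $N-a$ according as $\varepsilon=1$ or $-1$. For the other orbit, replace $a$ by $N+\varepsilon-a$.

We have regrouped Liebeck's extraspecial and exceptional classes. The normalizers of $3^{1+2}$ on $2^6$, of $A_7$ and $A_9$ on $2^8$, and of groups of order $8$ on $3^4$ and $3^6$ preserve a quadric or a tensor decomposition, so they fall under (R2). In (R3), $L$ is an irreducible $2$-group of symplectic type, or a double cover of $A_5$, $A_6$, $A_7$, $U_4(2)$, $L_3(4)$, $J_2$, $G_2(4)$ or $\mathit{Suz}$; for their minimal degrees see \cite{HM}.

\begin{Thm}[van Bon \cite{vB}]\label{t:vb}
A graph of diameter and valency at least $3$ which admits a primitive distance-transitive group of affine type is one of the following: a Hamming graph; a bilinear, alternating or Hermitian forms graph; an affine $E_6$ graph; a halved, folded or folded halved cube; the coset graph of the ternary $[12,6,6]$ Golay code; the coset graph of the binary $[22,12,6]$ or $[23,12,7]$ Golay code, or the distance-$2$ graph of one of these last two.
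\end{Thm}

\begin{Lem}\label{l:socle}
Let $H\leq H'$ be permutation groups with abelian regular normal subgroups $V$ and $V'$ respectively. If $H$ is primitive then $V=V'$.
\end{Lem}

\begin{proof}
The $p$-group $V$ centralizes a non-identity element of $V'$, and is its own centralizer in the symmetric group. So $V\cap V'$ is a non-trivial normal subgroup of $H$, and is therefore transitive.
\end{proof}

\begin{Lem}\label{l:kantor}
Let $D$ be a non-empty proper subset of an affine space $X$ over $\F_2$. Suppose that $D$ is preserved by a group of affine maps whose linear part is transitive on non-zero vectors. Then $D$ is a point, the complement of a point, or the zero set of a quadratic function with non-degenerate polar form.
\end{Lem}

\begin{proof}
If $1<|D|<|X|-1$, then the translates of $D$ form a $2$-transitive symmetric design. By Kantor \cite{K2}, such a design on $2^m$ points is the symplectic design or its complement. Its blocks are the translates of a non-degenerate quadric, and its automorphism group is $2^m{:}\Sp_m(2)$. Lemma \ref{l:socle} identifies the two affine structures.
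\end{proof}

\section{Quadratic maps and the examples}\label{s:ex}

\subsection{Alternating maps}

Let $M$ and $A$ be non-zero $\F_2$-spaces. An alternating bi-additive map $\beta:M\times M\to A$ is \emph{non-singular} if $\alpha\circ\beta$ is non-degenerate for each non-zero $\alpha\in A^*$. Equivalently, $\beta(x,\cdot)$ is onto for each $x\neq0$. Write $\A:=\{\alpha\circ\beta\mid\alpha\in A^*\}$, and let $\Aut(\beta)$ be the stabilizer of $\A$ in $\GL(M)$. This group acts on $A$, which is dual to $\A$.

If $b$ is a non-degenerate alternating form over a field $E$ and $B<E$, then $b\bmod B$ is non-singular. In this case $\A=\{f_c\mid c\in B^\perp\}$, where $f_c:=\Tr(cb)$ and $\Tr$ is the absolute trace.

The polar form of $\Tr(ax^3)$ on $\F_{64}$ has $x\neq0$ in its radical precisely when $a=0$ or $ax^3=1$. As $\F_8$ consists of cubes, the polar map $\beta_{64}$ of $\Tr_{\F_{64}/\F_8}(\gamma x^3)$ is non-singular. The maps $x\mapsto\gamma^3x$ and $x\mapsto\gamma x^4$ act on the coefficient $a\in\gamma\F_8$ by $a\mapsto\gamma^9a$ and $a\mapsto(\gamma^3a)^{16}$. Hence they generate a subgroup of $\Aut(\beta_{64})$ which is transitive on $M^\#$ and on $A^\#$.

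\begin{Lem}\label{l:B}
The group $\Aut(b\bmod B)$ is transitive on $(E/B)^\#$ if and only if $B$ is transitive.
\end{Lem}

\begin{proof}
Each element of $\GaL_1(E)$ is induced by a semisimilarity of $b$, which gives one implication. For the other, scale $b$ so that $1\in B^\perp$, and let $E_0$ be the subfield generated by $B^\perp$. Suppose that an automorphism $g$ carries $f_c$ to $f_{c'}$ for $c\in B^\perp$, and carries $f_1$ to $f_e$. Then $g$ conjugates the scalar $c$ to $c'/e$. So it induces an automorphism $\sigma$ of $E_0$, and $c'=ec^\sigma$. Extending $\sigma$ to $E$, we see that $g$ acts on $B^\perp$ as an element of $\GaL_1(E)$. Now take adjoints with respect to the trace form.
\end{proof}

\begin{Lem}\label{l:beta}
Let $\beta$ be non-singular, and let $H\leq\Aut(\beta)$ be transitive on $M^\#$ and on $A^\#$. Then $\beta\cong\beta_{64}$, or $\beta\cong b\bmod B$ with $B<E$ transitive. If $H\not\leq\GaL_1(|M|)$, then the second alternative holds, and $H$ has a normal subgroup $\Sp(M,b)'$ or $G_2(E)'$.
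\end{Lem}

\begin{proof}
Let $\dim M=2h$. The Pfaffian has degree $h$ and has no non-trivial zero on $\A$, so $\dim\A\leq h$ by Chevalley's theorem. If $h\neq3$, let $\ell$ be a primitive prime divisor of $2^{2h}-1$; elements of order $\ell$ act trivially on $\A$. By Lemma \ref{l:B}, the second alternative will follow once we know that $\A$ consists of forms $\Tr(cb)$.

Suppose that $H$ has a normal subgroup $L$ as in Theorem \ref{t:her}. Then $L$ acts trivially on $\A$, because $|L/Z(L)|$ is divisible by $\ell$ if $h\neq3$ and exceeds $|\GL_3(2)|$ if $h=3$. The groups $\SL_a(E)$ and $A_7$ are transitive on pairs of independent vectors, so they fix no non-zero bi-additive form. In the other cases $M$ is irreducible with endomorphism field $E$, and $L$ preserves a symplectic form $b$. So the invariant forms are the $\Tr(cb)$.

Now let $M=\F_{2^{2h}}$ and $H\leq\GaL_1(M)$. Put $E:=\F_{2^h}$ and $b(x,y):=xy^{2^h}+x^{2^h}y$. If $h\neq3$ then $\ell>2h$, so $H$ contains a scalar of order $\ell$. Each bi-additive form is uniquely $\sum_{i<2h}\Tr(c_ixy^{2^i})$. If it is fixed by this scalar, then $c_i=0$ for $i\neq h$. If it is also alternating, then $c_h\in E$ and the form is $\Tr_{E/\F_2}(c_hb)$.

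Finally let $h=3$. The index of $H\cap M^\#$ in $M^\#$ divides $\gcd(63,6)$, so $\gamma^3\in H$. The alternating forms are the polar forms of
\[\Tr(ax^3)+\Tr(a'x^5)+\Tr_{E/\F_2}(cx^9),\qquad a,a'\in M,\ c\in E,\]
and $\gamma^3$ multiplies $a,a',c$ by $\gamma^9,\gamma^{15},\gamma^{27}$. These three elements are pairwise non-conjugate over $\F_2$, and have degrees $3,6,3$. Hence $\A$ is given by $a=a'=0$, or by $a'=c=0$ and $a\in a_0\F_8$. In the latter case $a_0$ is a non-cube. All non-cubes are equivalent under $\GaL_1(M)$, so $\beta\cong\beta_{64}$.
\end{proof}

\subsection{The examples}

\begin{Prop}\label{p:ex}
The codes in Theorem A are completely transitive. Apart from the exceptions in Theorem B, they are coset-completely transitive.
\end{Prop}

\begin{proof}
For (1), (2), (9) and (10), the natural linear groups have the required orbits; see \cite[\S\S9.2, 9.5, 10.8, 11.3]{BCN}. For (11) see \cite{BH}. For (8) see \cite{GGS}: the group $\Sp_{2m}(2)$ has orbits $\{0\}$, $S$, $(V^+)^\#$ and $V^-\setminus S$, and this holds also when $m=2$.

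In (3), $V=K\otimes_{K_0}K_0^b$ and weight is tensor rank. If $F=K$, then $G(C)$ contains the natural image of $\GL_a(K_0)\times\GL_b(K_0)$. If $a=3$ then $K^\#$ is transitive on the $K_0$-subspaces of $K$ of each dimension, and if $K=\F_{32}$ the same is true of $\GaL_1(K)$. Together with $\GL_b(K_0)$, this gives a suitable $F$-semilinear group.

In the remaining cases it suffices to find a semilinear group with $j+1$ orbits, together with a vector of weight at least $j$.

For (4)--(7), let $\kappa:M\to A$ denote the quadratic map involved, and let $\beta$ be its polar map. Each $g\in\Aut(\beta)$ gives an automorphism
\[(x,y)\mapsto(gx,\ gy+g\kappa(x)+\kappa(gx)).\]
In (4) this is $F$-semilinear when $g$ is a semisimilarity. In (4) and (7) the symplectic group is transitive on $M^\#$ and trivial on $A$. So we obtain four orbits, and the elements of $A^\#$ have weight at least $3$. In (5) and (6) we also use the maps
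\[(e,x,y)\mapsto(e,\ x+ez,\ y+\beta(x,z)+e\kappa(z)),\qquad z\in M.\]
The orbits are then $\{0\}$, $S$, $V^+\setminus A$, $V^-\setminus S$ and $A^\#$, and the elements of $A^\#$ have weight at least $4$.

For (12), let $D$ be the $[12,6,6]$ code. Its monomial group $2.M_{12}$ induces a sharply $5$-transitive group on coordinates. The subgroup fixing four coordinates induces on them a $\Sym(4)$-invariant group of sign changes. Suppose that this is only $\{\pm1\}$. Then the kernel has order $8$ and is regular on the other eight coordinates, so it fixes a subspace of $\F_3^{12}$ of dimension at most $5$. But it fixes a $4$-space in $\F_3^{12}/D$, and hence also in the dual module $D$, a contradiction. So every even sign change occurs, and we may prescribe the signs on any three of the four coordinates.

It follows that the stabilizer of the last coordinate has six orbits on $\F_3^{12}/D$. They are represented by $x$ and $x+e_{12}$, where $x$ has weight $0$, $1$ or $2$ on the first eleven coordinates. Similarly, the group fixing the last two coordinates has five orbits on $\F_3^{12}/(D+\langle e_{12}\rangle)$. For the two shortened codes, $e_{12}$ has weight $5$ and $e_{11}$ has weight $4$ respectively.
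\end{proof}

\section{Irreducible triples}\label{s:irr}

\begin{Prop}\label{p:irr}
If $\rho\geq3$ and $G$ is irreducible, then the triple is listed. More precisely, $(V,S)$ is isomorphic to the pair which defines one of the graphs in Theorem \ref{t:vb}.
\end{Prop}

\begin{proof}
The Cayley graph $\Gamma$ occurs in Theorem \ref{t:vb}. Suppose that it is a Hamming graph. Then $V$ permutes the $\rho$ coordinate directions, with $G$-invariant kernel. As $p^\rho$ divides $|V|$ but not $\rho!$, this kernel is $V$. So each maximal clique through $0$ is invariant under translation by its own elements, and we have (1).

Otherwise $\Aut(\Gamma)$ is almost simple or affine \cite{PSY}. An almost simple primitive group of prime power degree has rank at most $3$ \cite{Gur}, so $\Aut(\Gamma)$ is affine. By Lemma \ref{l:socle}, its socle equals both $V$ and the translation group of the standard model of $\Gamma$. Hence a graph isomorphism onto that model which fixes $0$ is linear.
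\end{proof}

\section{Antipodal triples}\label{s:anti}

Throughout this section $(V,S,G)$ is antipodal but not bipartite, $\rho\geq3$, and $M,T,r$ are as in Lemma \ref{l:fold}. By Lemma \ref{l:smith}, the only invariant subspaces are $0$, $A$ and $V$. In particular $G$ is irreducible on $M$. For a non-trivial character $\alpha$ of $A$, let $X_\alpha$ be the set of the $|M|$ characters of $V$ which extend it.

\begin{Lem}\label{l:gl1}
As a subgroup of $\GL(M)$, the group $G$ satisfies neither \textup{(R1)} nor \textup{(R3)}.
\end{Lem}

\begin{proof}
Suppose that $G\leq\GaL_1(p^m)$, where $|M|=p^m$, and let $Z:=G\cap\GL_1(p^m)$. Each non-trivial $Y\leq Z$ is a normal $p'$-subgroup of $G$. So $V=C_V(Y)\oplus[V,Y]$ is an invariant decomposition, which forces $C_V(Y)=0$. Thus $Z$ is semiregular on $A^\#$, and $|Z|\leq r-1\leq|G_s|$. Now $k=|G:G_s|\leq m<\dim V$, although $S$ spans $V$.

In (R3), the scalar $-1$ is non-trivial on $A$, so $L$ is faithful on $A$. But $|A|\leq k<|M|$.
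\end{proof}

\begin{Lem}\label{l:div}
Suppose that $\theta(X_\alpha)\subseteq\{\theta_1,\theta_2\}$. Then both values occur, and $\theta_1-\theta_2$ divides $|M|$.
\end{Lem}

\begin{proof}
For $s\in S$ and any constant $c$, orthogonality gives $\sum_{\chi\in X_\alpha}(\theta(\chi)-c)\overline{\chi(s)}=|M|$. So $\theta$ is not constant on $X_\alpha$. Taking $c=\theta_2$ shows that $|M|/(\theta_1-\theta_2)$ is an algebraic integer.
\end{proof}

\subsection{Radius three}

\begin{Prop}\label{p:three}
If $\rho=3$ then $(V,S)$ is as in \textup{(4)} or \textup{(7)}. In \textup{(4)} we may choose $E$ so that $G$ has a normal subgroup $\Sp(M)'$ or $G_2(E)'$ over $E$.
\end{Prop}

\begin{proof}
The set $S\cup S_2$ is a union of cosets of $A$. By \eqref{e:sq}, the values of $\theta$ on $X_\alpha$ are therefore the roots of a quadratic, and their product is $-k=1-|M|$. Write them as $x-1>0$ and $-y-1<0$. Then $p$ divides $x$ and $y$, the sum $x+y$ divides $|M|$, and
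\[|M|=xy+x-y.\]
Also $y>0$, since $\theta(\chi)<k$ for $\chi\neq1$. As $x+y$ is a power of $p$, the integers $x$ and $y$ have the same $p$-part $p^v$. If $p$ were odd, the right hand side above would have $p$-part $p^v<x+y\leq|M|$. Hence $p=2$.

Write $V=M\oplus A$ and $S=\{(x,f(x))\mid x\in M^\#\}$, and regard $\alpha$ as a functional. On $X_\alpha$, which we identify with $M^*$, the function $\theta$ is the Fourier transform of the function equal to $(-1)^{\alpha f(x)}$ on $M^\#$ and to $0$ at $0$. By Lemma \ref{l:fold}(c), $G$ is transitive on pairs $(s,\alpha)$. So $G_\alpha$ is transitive on $M^\#$, and Lemma \ref{l:kantor} applies to a level set of $\theta$ in $X_\alpha$.

If that set is a point or the complement of a point, then Fourier inversion shows that $\alpha f$ agrees on $M^\#$ with an affine function. A non-zero functional on $V$ is then constant on $S$, which is impossible because $S$ spans and the triple is not bipartite. So the level set is a non-degenerate quadric, and $\dim M\geq4$. By Fourier inversion, $\alpha f$ agrees on $M^\#$ with a quadratic function whose polar form is non-degenerate.

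A quadratic function on $M$ is determined by its values on $M^\#$. Hence $f=\kappa+c$, where $c\in A$, $\kappa(0)=0$, and $\kappa$ has a non-singular polar map $\beta$. The elements of $S$ lying over a $3$-space of $M$ sum to $c$, and those lying over a $2$-space $\langle x,y\rangle$ sum to $\beta(x,y)+c$. Thus $G$ fixes $c$ and preserves $\beta$. If $c\neq0$ then $r=2$, and we have (7). If $c=0$, apply Lemmas \ref{l:beta} and \ref{l:gl1}. Since $\beta$ determines $\kappa$ up to an additive map, a change of coordinates gives (4).
\end{proof}

\subsection{Lifting relations}

Assume from now on that $\rho\geq4$. Then $(M,T)$ is given by Theorem \ref{t:lieb} or Proposition \ref{p:irr}.

\begin{Lem}\label{l:gen}
The set $T$ is none of the following: a cone in Table \ref{tab:1} other than an ovoid; a cone in \textup{(1)} or \textup{(2)} other than a Hermitian one. If $\rho\geq5$, then $T$ is not the hyperoval in Table \ref{tab:2}, nor an ovoid with $t>2$.
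\end{Lem}

\begin{proof}
Suppose otherwise, and let $m:=\dim_EM$. Relations of length $3$ lift, so the lift of each point of $T$ is a subgroup of order $|E|$. Suppose that all points of $T$ can be reached from $m$ of them by repeatedly adjoining a point in the span of at most $\rho-2$ points already reached. By Lemma \ref{l:fold}(a), the lifts of those $m$ points generate $V$. This gives $|V|\leq|M|$, a contradiction.

Spans of two points suffice for direct sums, matrices and alternating matrices, starting from the standard basis. They suffice for the half-spin and $E_6$ geometries by \cite{BB}. They suffice for quadrics of Witt index at least $2$ by induction on the dimension, starting from $2\times2$ matrices, because a hyperplane section of a non-degenerate polar space of rank at least $2$ is a maximal subspace \cite{CS}.

Spans of three points suffice for the hyperoval. They suffice for an ovoid with $t>2$, because the circles through a fixed point form an affine plane of order $t$, and such a plane is generated by a triangle.
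\end{proof}

\begin{Lem}\label{l:herm}
If $T$ is the Hermitian cone in \textup{(2)}, then $(V,S)$ belongs to the $[21,10,5]$ or the $[21,11,5]$ code in \textup{(11)}.
\end{Lem}

\begin{proof}
Here $\rho\geq2a$. For a row vector $v$, let $\psi(v)\in S\cup\{0\}$ be the lift of the matrix $\bar v^{\top}v$. Let $U$ be a space of row vectors of dimension $j<a$, and let $M_U$ be spanned by the matrices $\bar v^\top v$ with $v\in U$. The Cayley graph on $M_U$ has diameter $j$, so its relations are generated by those of length at most $2j+1<\rho$. Hence lifting extends to an additive map $M_U\to V$.

Let $V_0$ be the sum of the images of these maps as $U$ runs over the coordinate $2$-spaces. Then $|V_0|\leq|M|$, so $\psi$ does not take all its values in $V_0$.

If $a\geq4$, then
\[\psi(u+v+w)=\psi(u+v)+\psi(u+w)+\psi(v+w)-\psi(u)-\psi(v)-\psi(w)\]
for all $u,v,w$. Induction on the size of the support now gives a contradiction. So $a=3$.

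Put $\Phi:=\psi\bmod V_0$. Taking $U=\langle(x,y,0),(0,0,1)\rangle$ shows that $\Phi(cx,cy,z)$ is an additive function of $\bar cz$. By symmetry, $\Phi$ is additive in each variable, and is invariant under scaling by $(c,c,\bar c^{-1})$ and by $(c,\bar c^{-1},c)$ for $c\neq0$. The ratio of these is $(1,e,e^{-1})$, where $e=c\bar c$ is an arbitrary element of $E^\#$. Combining this with $(e,e,e^{-1})$, we get $\Phi((e-1)x,y,z)=0$. Since $\Phi\neq0$, we conclude that $|E|=2$.

Now $T$ is the point set of $\mathrm{PG}(2,4)$, and it defines the $[21,12,5]$ code. The lines are relations of length $5$, so they lift, and they span the $[21,10,5]$ code. The three codes strictly between these two are permuted transitively by $\mathrm{PGL}_3(4)$; see \cite{BH}.
\end{proof}

\begin{Lem}\label{l:golay}
The triple is listed if $(M,T)$ belongs to a binary repetition code or to a Golay code with parameters $[23,12,7]$, $[22,12,6]$, $[12,6,6]$ or $[11,6,5]$. It is also listed if $(M,T)=P(m,D)$, where $D=0$; or $D=\langle\mathbf1\rangle$ and $m\geq8$; or $\rho\geq5$ and $D$ is the even weight subcode of the Golay code of length $m\in\{22,23,24\}$.
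\end{Lem}

\begin{proof}
Let $C<\bar C$ be the codes of $(V,S)$ and $(M,T)$, so that $A=\bar C/C$. If $\bar C$ is a binary repetition code, then $C=0$ and the triple is bipartite, contrary to assumption.

In the Golay cases $|T_2|$ is $253$, $231$, $264$ or $220$. So $G$ has an element $g$ of order $23$, $11$, $11$ or $11$ respectively. As $|A|\leq k\leq24$, this element is trivial on $A$, and therefore $[\bar C,g]\leq C$.

For length $12$, the space $[\bar C,g]$ consists of the codewords vanishing at the coordinate fixed by $g$. Its images under $G$ span $\bar C$, which is impossible. For the other lengths, $\bar C^\perp$ is a non-trivial irreducible $\langle g\rangle$-submodule of $\bar C$, so $\bar C^\perp\leq C$. For lengths $23$ and $11$ this gives $C=\bar C^\perp$. For length $22$, the non-zero cosets of $\bar C^\perp$ in $\bar C$ have weights $6,7,7$, whereas all elements of $A^\#$ have the same weight. So $C$ has dimension $11$ and occurs in (11).

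The even weight code is generated by the words of weight $2$, subject only to the relations given by triangles. So if $(M,T)=P(m,D)$, then $(V,S)=P(m,D')$ for some $D'<D$. If $D=\langle\mathbf1\rangle$, this is in (10). In the Golay cases $D$ is spanned by words of weight at most $8$. These give relations of length at most $4$, which lift, and so $D'=D$, a contradiction.
\end{proof}

\subsection{Radius four and five}

\begin{Lem}\label{l:45}
Let $k,\lambda,\mu$ be the parameters of $(M,T)$.
\begin{itemize}
\item[(a)] If $\rho=4$, then $k=j(\lambda+j)$ for an integer $j\geq2$, the integer $\lambda^2+4k$ is a power of $p$, and $\mu=rc_2$.
\item[(b)] If $\rho=5$, then $r\leq k/\mu$ and $\dim V\leq(r-1)|M|^2/k^2$.
\item[(c)] In both cases, $3|T_2|>|M|$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Here $S_2$ is a union of cosets of $A$, so $\mu=rc_2$. Also $a_1=\lambda$, so \eqref{e:sq} gives $\theta^2=k+\lambda\theta$ on $X_\alpha$. By Lemma \ref{l:div}, the roots are integers $\lambda+j$ and $-j$, and their difference is a power of $p$. Finally $j\neq1$, since the graph on $M$ is not complete.

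(b) Here $c_2=\mu$ and $|S_3|=(r-1)|S_2|$. So $k-\mu\geq b_2=(r-1)c_3\geq(r-1)\mu$.

Relations of length at most $4$ lift, so the sums of $\theta^2$ and of $\theta^4$ over $X_\alpha$ equal the corresponding sums over the characters of $M$. The first is $|M|k$ and the second is at least $k^4$. Hence the number of $\chi\in X_\alpha$ with $\theta(\chi)^2\geq k^3/|M|$ lies between $1$ and $|M|^2/k^2$. As $\alpha$ varies, these characters form a $G$-invariant set. Their common kernel is invariant and does not contain $A$, so it is $0$. Thus there are at least $\dim V$ of them.

(c) Let $k',\lambda',\mu'$ be the parameters of the complementary graph. Then
\[2\lambda+4-k=|M|-3k'+2\mu'+1,\qquad 2\mu-k=|M|-3k'+2\lambda'+1.\]
If $3k'\leq|M|$ then both are positive, contrary to (a) and (b).
\end{proof}

\begin{Prop}\label{p:anti}
Every antipodal triple of radius at least $3$ which is not bipartite is listed.
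\end{Prop}

\begin{proof}
Proposition \ref{p:three} deals with $\rho=3$. Proposition \ref{p:irr} and Lemmas \ref{l:gen}--\ref{l:golay} deal with $\rho\geq6$. So let $\rho\in\{4,5\}$. By Lemma \ref{l:gl1}, we are in (R2) or (R4).

Consider (R4). No entry of Table \ref{tab:2} has $k=j(\lambda+j)$ with $j\geq2$, so $\rho=5$. The entries with $k<3\mu$ would need $r=2$, and they all violate Lemma \ref{l:45}(b). There remain the first orbits of sizes $18$, $45$, $276$ and $22$, which are covered by Lemmas \ref{l:gen} and \ref{l:golay}.

Next suppose that $T$ is a cone in Table \ref{tab:1}. By Lemma \ref{l:gen} it is an ovoid. If $t=2$, it belongs to the repetition code of length $5$ and Lemma \ref{l:golay} applies. Otherwise $\rho=4$. Then $\lambda^2+4k=t^2(4t-3)$ is a power of $p$, so $t=3$. Now $\mu=6$ gives $r=3$ and $c_2=2$, so the code has parameters $[10,5,5]$. Appending an element of $A^\#$ to its parity check matrix gives an $[11,6,5]$ code, which must be the Golay code. Thus we have (12).

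Finally suppose that $T_2$ is a cone in Table \ref{tab:1} and $T$ is not. By Lemma \ref{l:45}(c) and \eqref{e:latin}, either $T_2$ is in the first row with $N\leq4$, or it is a hyperbolic quadric with $t\leq3$, or it is an elliptic quadric with $t=2$ and $N\geq8$. In the cases with $N\leq4$, the set $T$ is also in Table \ref{tab:1}, so we may assume that $N\geq8$.

If $t=3$, then \eqref{e:latin} gives $k<2\lambda+4$ and $k<3\mu$, contrary to Lemma \ref{l:45}. If $t=2$, then
\[k=N(N-\varepsilon)/2,\qquad\lambda=\mu=N(N-2\varepsilon)/4.\]
Here $k<3\mu$ and $|M|^2/k^2<6$, so $\rho=4$. Since $k=2\lambda+\varepsilon N/2$, we must have $j=2$, $\varepsilon=1$ and $N=8$. Then $(M,T)=P(8,\langle\mathbf1\rangle)$, and Lemma \ref{l:golay} applies.
\end{proof}

\section{Bipartite triples}\label{s:bip}

In this section $(V,S,G)$ is bipartite and $\rho\geq3$. Put $T:=S_2$. Then $(V^+,T)$, with the group induced by $G$, is a triple of radius $\lfloor\rho/2\rfloor$. It is not bipartite, because $k\geq3$. So it is described by the results already proved.

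\begin{Lem}\label{l:small}
If $\rho=3$, or if $(V^+,T)$ is reducible of radius $2$, then the triple is listed.
\end{Lem}

\begin{proof}
If $\rho=3$, apply Lemma \ref{l:kantor} to $S\subset V^-$. We obtain (8), (9) or a basis of $V$.

In the other case Lemma \ref{l:smith} shows that $\rho=4$ and the triple is antipodal. Put $M:=V^+/A$. By Lemma \ref{l:fold} we may write $S=\{(1,x,f(x))\mid x\in M\}$, with $f(0)=0$. The group $G$ acts faithfully and transitively on the affine space $V^-/A$, and its linear part is transitive on $M^\#$. Each element of $T=V^+\setminus A$ is a sum of two elements of $S$ equally often. So each $\alpha\circ f$ with $\alpha\neq0$ is a bent function, and $\dim M$ is even. If $\dim M=2$ then $S$ is a basis, so assume that $\dim M\geq4$.

Suppose that $G$ contains no non-trivial translation of $V^-/A$. A non-trivial normal subgroup of $G$ then fixes at most one point, and hence none. In particular it has even order. By Theorem \ref{t:her}, $G$ has a simple normal subgroup $L$ from the list there, and $L$ has a proper subgroup of $2$-power index. By \cite{Gur}, $L$ is $\SL_3(2)$ or $\SL_4(2)$. The first has $\dim M$ odd. In the second case $G\cong A_8$, which has no subgroup of index $16$.

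So $G$ contains all translations. They form a normal $2$-subgroup, which acts trivially on the irreducible module $A$. Translation by $z$ adds $f(x+z)+f(x)+f(z)$ to the vector $(0,x,f(x))$, so this expression is additive in $x$. It therefore defines a non-singular alternating map $\beta$. The stabilizer of $(1,0,0)$ preserves $\beta$, and is transitive on $M^\#$ and $A^\#$. Lemma \ref{l:beta} gives (5) or (6).
\end{proof}

Let $-\tau$ be the least eigenvalue of $(V^+,T)$. The number $c_2$ is even, $c_2|T|=k(k-1)$, and \eqref{e:sq} gives $k\geq c_2\tau$. Hence
\begin{equation}\label{e:bip}
2\tau\leq k\leq1+|T|/\tau,\qquad 2|T|\text{ divides }k(k-1).
\end{equation}
Fix $s\in S$ and put $X:=S+s$. Then $X$ contains $0$, spans $V^+$, and satisfies $X+X=T\cup\{0\}$.

\begin{Lem}\label{l:clique}
The triple is listed if $(V^+,T)$ has radius at least $3$, or is a cone in Table \ref{tab:1}, the hyperoval in Table \ref{tab:2}, $P(5,0)$, $P(8,\langle\mathbf1\rangle)$, $P(10,\langle\mathbf1\rangle)$ or $P(24,\mathrm{Golay})$.
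\end{Lem}

\begin{proof}
A quadratic form which vanishes on $T$ vanishes on $X$ and $X+X$, and hence on $V^+$. So $T\cup\{0\}$ is not defined by quadratic equations. This excludes (1), (2), (4), and Table \ref{tab:1} apart from its last row. The Suzuki ovoid, the hyperoval, and the codes in (9) and (11) give cones with no three points collinear. For these $X$ would lie in a single point, so they are excluded too.

Suppose that $T$ is as in (7). The first components of the elements of $X^\#$ are pairwise non-perpendicular. Their Gram matrix $J-I$ has rank at least $k-2$, so $k\leq2m+2$. As $k(k-1)\geq2(2^{2m}-1)$, we obtain $m=2$ and $k=6$. Thus $S$ is a basis.

There remains $(V^+,T)=P(m,D)$. Here $k\geq m\geq5$ by \eqref{e:bip}, and we view $X^\#$ as a set of pairs of coordinates. If any two of these pairs meet, then $X^\#$ consists of all pairs through one coordinate. The code of $(V,S)$ is then $D$, which is listed.

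If $X$ contains disjoint pairs $P$ and $P'$, they lie in a word $H\in D$ of weight $6$. So $m=22$, and $H$ is a block of the Steiner system $S(3,6,22)$. Now $|T|=231$ and $\tau=9$, so \eqref{e:bip} gives $k=22$ and $c_2=2$. Thus distinct $2$-subsets of $X$ have distinct sums. The pairs inside $H$ form, with $0$, a subspace of order $16$, which therefore contains at most six elements of $X$.

Any other pair in $X$ is disjoint from $P$, since otherwise it would lie with $P'$ in a second block sharing three coordinates with $H$. Likewise it is disjoint from $P'$. So it is the intersection of a block through $P$ with a block through $P'$, both different from $H$. There are four such blocks through $P$, and each contains at most two such intersections. Hence $k\leq14$, a contradiction.
\end{proof}

\begin{Prop}\label{p:bip}
Every bipartite triple of radius at least $3$ is listed.
\end{Prop}

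\begin{proof}
We may assume that $(V^+,T)$ is irreducible of radius $2$ and is not covered by Lemma \ref{l:clique}. The kernel of $G$ on $V^+$ consists of translations of $V^-$. It is trivial, because $V^+$ is irreducible and $S\neq V^-$. We now go through Theorem \ref{t:lieb}.

In (R1), $G$ has a non-trivial normal subgroup of odd order which fixes no element of $(V^+)^\#$. This subgroup fixes a unique vector of $V^-$. By Lemma \ref{l:smith}, the triple is antipodal and $\rho=5$. The graph on $V/A$ is then primitive, strongly regular and without triangles.

Let its non-trivial eigenvalues be $\sigma\geq1$ and $\sigma-\Delta$. Then $\mu=\Delta-2\sigma>0$, and
\[k-\sigma=(\sigma+1)\Delta-\sigma(\sigma+3).\]
For $x\neq0$ in $V/A$, the sum $\sum_\chi(\theta(\chi)-\sigma)\chi(x)$ over the characters of $V/A$ is congruent to $k-\sigma$ modulo $\Delta$. It equals $|V/A|$ or $0$, according as $x$ has weight $1$ or $2$. So $\Delta$ is a power of $2$ which divides $\sigma(\sigma+3)$ and exceeds $2\sigma$. This forces $\sigma=1$ and $\Delta=4$. Then $k=5$ and $|V/A|=16$, so $S$ is a basis.

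In (R2), $T$ is the complement of a cone in Table \ref{tab:1}. If $\varepsilon=1$, then \eqref{e:bip} gives $2(N+1-a)\leq N$, so the cone is a quadric with $t=2$. For a quadric of either type with $t=2$, the elements of $X^\#$ are pairwise non-perpendicular. Hence $2^m=2\tau\leq k\leq2m+2$, and $m\leq3$. The elliptic case with $m=3$ violates \eqref{e:bip}. In the other three cases $(V^+,T)$ is a direct sum, $P(5,0)$ or $P(8,\langle\mathbf1\rangle)$, and these are covered by Lemma \ref{l:clique}.

So let $\varepsilon=-1$ and $t\geq4$. Then $|T|=(N-N/t)(N+1)$ and $\tau=N/t$, so $k\leq(t-1)(N+1)+1$. The normal subgroup given in (R2) has orbits of equal length greater than $1$ on $S$. By the minimal degrees in \cite[Table 5.2.A]{KL}, it is $\Omega^-_4(t)$, $\SU_3(t)$ or $\Sz(t)$. In these groups every proper subgroup of index at most $k$ lies in a Borel subgroup \cite{BHR}, which has index $N+1$. Thus $k=j(N+1)$ with $1\leq j<t$. By \eqref{e:bip}, $2t$ divides $k(k-1)$, and $k\equiv j\pmod{2t}$. So $j=1$. But then $c_2=t/(t-1)$, which is not an integer.

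In (R4), among the orbits not covered by Lemma \ref{l:clique}, condition \eqref{e:bip} leaves only $(|T|,k)=(45,10)$ with $|V^+|=2^6$, and $(153,18)$. In both cases $c_2=2$. In the first, $T$ has eigenvalue $5$, so \eqref{e:sq} gives an integer with square $20$. In the second, $c_3c_4=c_2\mu=180$. Counting edges gives
\[|S_3|c_3=153\cdot16,\qquad|S_3|(18-c_3)=102c_4,\]
and hence $c_3=21/2$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prime}]
Combine Lemma \ref{l:smith} with Propositions \ref{p:irr}, \ref{p:anti} and \ref{p:bip}.
\end{proof}

\section{Recovering the alphabet}\label{s:field}

\begin{Lem}\label{l:scal}
Let $Y$ be the alternating cone or the $E_6$ cone in \textup{(2)}, with $L$ the group induced by $\SL_a(E)$ or $E_6(E)$; or let $Y=M^\#$, with $L$ one of the groups $\Sp_{2a}(E)'$, $G_2(E)'$ in Theorem \ref{t:her}. Suppose that a field $F$ of additive endomorphisms has $F^\#Y=Y$, and that the sets $F^\#x$ form an $L$-invariant partition of $Y$ with more than one part. Then $F$ is a subfield of $E$.
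\end{Lem}

\begin{proof}
The group $L$ is transitive on $Y$. For $x\in Y$, the stabilizer $P$ of $Ex$ is a maximal parabolic subgroup, and $L_x\geq O^{p'}(P)$. By Tits' lemma \cite[(1.6)]{Seitz}, a proper subgroup containing a Sylow $p$-subgroup lies in a proper parabolic subgroup. Hence every proper overgroup of $L_x$ lies in $P$. This also holds for $\Sp_4(2)'$ and $G_2(2)'$, where $L_x$ is itself maximal.

The stabilizer of $F^\#x$ is such an overgroup, and is transitive on $F^\#x$. So $Fx\subseteq Ex$. An additive map which preserves every $1$-space of a $2$-dimensional $E$-space acts on it as a scalar. Since the points of $Y$ are connected by lines contained in $Y$, the result follows.
\end{proof}

We also need two facts from the literature. First, in the three matrix cases of (2), every additive automorphism preserving $S$ is $E$-semilinear, and is a product of scalars, changes of basis, field automorphisms and transposition \cite[\S9.5]{BCN}. Second, a collineation group of $\mathrm{PG}(a-1,E)$, $a\geq4$, which is transitive on lines contains $\mathrm{PSL}_a(E)$, unless it is $A_7$ on $\mathrm{PG}(3,2)$ or $\GaL_1(32)$ on $\mathrm{PG}(4,2)$ \cite{K1,CK}.

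\begin{proof}[Proof of Theorems A and B]
In view of Proposition \ref{p:ex}, let $C$ be completely transitive and put $G:=G(C)$. By Lemma \ref{l:add} and Theorem \ref{t:prime}, the triple $(V,S,G)$ is listed over $\F_p$. We may assume that $q>p$. Note that $F^\#\leq G$ acts semiregularly on $V^\#$, and that $S\cup\{0\}$ contains subspaces of order $q$. The second remark excludes (5), (6), (8), (9), (11) and (12). The first excludes (7), where $|S_3|=1$.

In (10) with $m=22$ or $23$ we have $|S_3|=m$. So $q-1$ divides $\gcd(m,\binom m2)$, which is $11$ or $23$, and this is impossible. In the other cases of (10) we must have $q=4$. The group $F^\#$ permutes the largest cliques through $0$, and so acts on the $m$ coordinates. Its orbits on pairs are triangles, so any two coordinates lie in a common orbit of length $3$. This is absurd.

In (1), each $Fs$ with $s\in S$ lies in some $V_i$. So the $V_i$ are $F$-subspaces, as required.

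In (4), Proposition \ref{p:three} and Lemma \ref{l:scal} show that $F$ acts on $M$ as a subfield of $E$. Then $c\in F$ acts on $A=E/B$ as $c^2$, so $B$ is an $F$-subspace. As an automorphism of $(V,S)$ is determined by its action on $M$, the element $c$ acts on $V$ as stated.

We come to (2), where $E$ is for the moment any field of characteristic $p$. In the Hermitian case no three points are collinear. So $F^\#$ fixes every point, and by the first fact it consists of scalars. In the alternating case the two facts show that $G$ contains the group $L$ of Lemma \ref{l:scal}, so $F\subseteq E$.

In the $E_6$ case, $Es$ is the intersection of the maximal cliques containing $0$ and $s$. So $G$ induces a point-transitive collineation group of the $E_6$ geometry, with scalar kernel. Almost simple groups with socle $E_6(E)$ have no factorization with both factors core-free \cite{HLS}. Hence $G$ contains $L$, and again $F\subseteq E$.

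Finally let $V=U\otimes_EW$, with $\dim U,\dim W\geq3$, and let $\omega$ generate $F^\#$. The tensors $u\otimes w$ and $\omega(u\otimes w)$ differ by a tensor of rank $1$, so they have a factor in common. Thus $\omega$ does not interchange $U$ and $W$, and it fixes every point of one of them, say $W$. So $F$ acts $E$-linearly on $U$ alone. If it acts by scalars, we have (2).

Otherwise let $K$ be the algebra generated by $E$ and $F$ on $U$; it is a product of fields. The group $G$ permutes transitively the $E$-spans $Ku\otimes w$ of the sets $Fu\otimes w$. They therefore have constant dimension, at least $2$. It follows that $K$ is a field and that $G$ does not interchange $U$ and $W$. Being transitive on $S_2$, the group $G$ is transitive on the $2$-spaces of $U$. Since it preserves the spread $\{Ku\}$, we conclude that $U=K$. Put $K_0:=E$ and $a:=\dim_EK$.

If $F=K$ we have (3). If $F\neq K$, then $G$ permutes the $1$-spaces of the $F$-space $K$, which has dimension at least $2$. So it acts $F$-semilinearly, and induces a subgroup of $\GaL_1(K)$ on $U$. By the second fact, $a=3$ or $(|E|,a)=(2,5)$. The latter is impossible, since $E$ and $F$ generate $K$. So we have (3) again, and Theorem A is proved.

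If $F=K$ and $C$ is coset-completely transitive, then once more a subgroup of $\GaL_1(K)$ is transitive on the $2$-spaces of $U$. Hence $a=3$ or $(|K_0|,a)=(2,5)$. Together with Proposition \ref{p:ex}, this proves Theorem B.
\end{proof}

\begin{proof}[Proof of Corollary C]
The binary codes in (1)--(4), (7) and (10) have $d=3$, except for the Hermitian ones with $|E|=2$, which have $d=5$. The repetition codes and the codes in (11) have $d\geq5$, and the code of length $6$ in (8) is a repetition code. All the remaining binary codes have $d=4$. Their covering radius is $3$ in (8) and (9), and $4$ in (5) and (6).
\end{proof}

\begin{proof}[Proof of Corollary D]
The map $x\mapsto x^{2^u+1}$ is a non-degenerate quadratic form over $E=\F_{2^u}$; let $b$ be its polar form. For any $B<E$ we have $S_3=(E/B)^\#$, and the stabilizer of $S$ preserves $b\bmod B$. The criterion therefore follows from Lemma \ref{l:B} and Proposition \ref{p:ex}.

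If $(u,i)=(5,2)$ then $2^i\leq u+1$, but no $B$ is transitive, since $3$ does not divide $|\GaL_1(32)|$. If $(u,i)=(6,3)$ then $2^i>u+1$, but the kernel of the trace onto $\F_8$ is transitive.
\end{proof}

\end{document}
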